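\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\sD{{\sf D}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\cA{{\mathcal A}}
\def\fm{{\mathfrak m}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title[The Jordan--H\"older property for Fano threefolds]{Failure of the Jordan--H\"older property for Fano threefolds with a full exceptional collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the product of the projective line and the split del Pezzo surface of degree six, over any field. This toric Fano threefold has a full exceptional collection of length twelve. We construct an exceptional collection of ten sheaves on $X$ that cannot be enlarged. Its complement is a category with the Euler form of a curve of genus four, so semiorthogonal decompositions of $\sD^b({\sf coh}\,X)$ do not have the Jordan--H\"older property. That property also fails for every complex Fano threefold of Picard number at least six, and for both toric Fano threefolds of Picard number five.
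\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is arbitrary unless we say otherwise.

For a smooth projective variety $X$ we write $\sD(X)$ for the bounded derived category of coherent sheaves. We say that $\sD(X)$ has the {\sf Jordan--H\"older property} if any two of its semiorthogonal decompositions have refinements whose components agree up to order and equivalence. An exceptional collection is {\sf maximal} if no further object can be inserted into it.

Kuleshov and Orlov \cite{KO} proved that every maximal exceptional collection on a complex del Pezzo surface is full, and Pirozhkov \cite{Pi} proved that every admissible subcategory of $\sD(\PP^2)$ is generated by an exceptional collection. Outside the Fano class such statements are false. There are counterexamples to the Jordan--H\"older property on the Godeaux surface \cite{BBS}, on a two-step blowup of $\PP^3$ \cite{Ku1}, and on the blowup of $\PP^2$ at ten general points \cite{Kr}. The last example contains a phantom category, and it leads to phantoms on Fano varieties of every dimension at least four \cite[Problem 21]{Rep}. In dimension three, the Brill--Noether modifications of Alexeev and Kuznetsov (see \cite{KLP}) give non-standard decompositions of certain blowups along curves of positive genus. Those threefolds have no full exceptional collection.

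This leaves the direct analogues of del Pezzo surfaces, namely the Fano threefolds that do have a full exceptional collection. Is every maximal exceptional collection on such a threefold full, and does the Jordan--H\"older property hold? We know of no earlier counterexample to either statement. Our main result (Theorem \ref{thm.main}) is that both are false for every complex Fano threefold of Picard number at least six, and for both toric Fano threefolds of Picard number five. In particular, the theorem of Kuleshov and Orlov does not extend to dimension three.

The basic example is $X=S\times\PP^1$, where $S$ is the split del Pezzo surface of degree six. For all integers $a,b\ge 1$ we construct a decomposition
\begin{equation}\label{main.res}
\sD(X)=\langle A_1,\dots,A_4,\ \cK_{a,b},\ P,\ B_1,\dots,B_5\rangle
\end{equation}
in which $A_i$, $P$ and $B_j$ are exceptional sheaves, and $\cK_{a,b}$ has the Euler form of a curve of genus $ab(a+1)(b+1)$. Thus $\cK_{a,b}$ contains no exceptional object, and infinitely many inequivalent categories occur in this way.

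The sheaf $P$ is modelled on Bondal's exceptional representation of a quiver with three vertices, which is the basis of Kuznetsov's example \cite{Ku1}. Kuznetsov realizes that quiver by blowing up two curves that meet, and this produces curves of anticanonical degree zero. What is new here is that a family of similar categories can be realized on a Fano threefold. We use a line bundle on $S$ whose direct image under a conic bundle is supported at the two singular fibres. The required semiorthogonality is supplied by the factor $\PP^1$.

The categories $\cK_{a,b}$ are not phantoms. We do not answer the question, raised in \cite[Problem 21]{Rep}, of whether a Fano threefold can contain one.

\section{Basic facts about exceptional collections}

In this section $X$ is any smooth projective variety. All functors are derived. We write $\Hom^\bullet(U,V)=\bigoplus_i\Hom(U,V[i])$ and $\chi(U,V)=\sum_i(-1)^i\dim\Hom(U,V[i])$. In a decomposition $\langle\cA_1,\dots,\cA_s\rangle$ we have $\Hom^\bullet(\cA_j,\cA_i)=0$ for $j>i$, and $K_0$ is the direct sum of the groups $K_0(\cA_i)$.

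We use the following facts from \cite{Bo}. An exceptional collection generates an admissible subcategory. A member of an exceptional collection can be moved past a neighbour by replacing it with its left or right mutation. This leaves the other members unchanged, and it preserves the subcategory that the collection generates.

Since $\sD(\operatorname{Spec}k)$ has no non-trivial semiorthogonal decomposition, we have the following.
\begin{itemize}
\item[($*$)] If $\sD(X)$ has a full exceptional collection and the Jordan--H\"older property, then every admissible subcategory of $\sD(X)$ has a full exceptional collection.
\end{itemize}

An admissible subcategory $\cK\subset\sD(X)$ has {\sf type $g$} if there is an isomorphism $K_0(\cK)\cong\ZZ^2$ under which
\begin{equation}\label{form}
\chi\big((r,d),(r',d')\big)=(1-g)rr'+rd'-dr'.
\end{equation}
This is the Riemann--Roch formula for bundles of rank $r,r'$ and degree $d,d'$ on a curve of genus $g$. In particular $\sD(\PP^1)$ has type $0$, with basis $[\cO]$, $[\cO_p]$ for a rational point $p$.

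\begin{lemma}\label{lem.type}
Suppose $\cK$ has type $g\ge 3$.
\begin{enumerate}
\item $\cK$ contains no exceptional object.
\item The integer $g$ depends only on the equivalence class of $\cK$.
\item Every semiorthogonal decomposition of $\cK$ has a component of type $g$.
\end{enumerate}
\end{lemma}
\begin{pf}
For $x=(r,d)$ we have $\chi(x,x)=(1-g)r^2$. This is never positive, which gives (1). The greatest common divisor of these values is $g-1$, which gives (2).

For (3), the Grothendieck groups of the components are direct summands of $\ZZ^2$. If none of them is all of $\ZZ^2$, then two of them have rank one. Their generators $u,w$ form a basis in which the Gram matrix is triangular. The form (\ref{form}) has determinant $1$, so $\chi(u,u)\chi(w,w)=1$. This is impossible, because both factors are divisible by $g-1\ge2$.
\end{pf}

\begin{lemma}\label{lem.max}
Suppose $\sD(X)=\langle U_1,\dots,U_i,\cK,U_{i+1},\dots,U_s\rangle$, where the $U_j$ are exceptional and $\cK$ has type $g\ge3$. Then $(U_1,\dots,U_s)$ is maximal and is not full.
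\end{lemma}
\begin{pf}
It is not full because $\cK\ne0$. If an exceptional object could be inserted, we could mutate it to the position between $U_i$ and $U_{i+1}$. It would then belong to $\cK$, contrary to Lemma \ref{lem.type}(1).
\end{pf}

The next result is our source of categories of type $g$. When $M_1$ and $M_2$ are structure sheaves of points, it is a form of Bondal's example in \cite{Ku1}.

\begin{prop}\label{prop.glue}
Let $\Phi:\sD(\PP^1)\to\sD(X)$ be a fully faithful functor with right adjoint $\Phi^!$, and let $G\in\sD(X)$ be exceptional. Assume that
\begin{enumerate}
\item $\Hom^\bullet(G,\Phi N)=0$ for all $N\in\sD(\PP^1)$;
\item $\Phi^!G= M_1\oplus M_2$, where $M_1$ and $M_2$ have disjoint finite supports.
\end{enumerate}
Put $n_i=\chi(\cO,M_i)$. Let $P$ be the cone of the map $\Phi M_1\to G$ that is adjoint to the inclusion $M_1\to\Phi^!G$. Then $P$ is exceptional, and
$$
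\cT:=\langle\Phi\cO,\Phi\cO(1),G\rangle=\langle\cK,P\rangle
$$
for an admissible subcategory $\cK$ of type $n_1n_2$.
\end{prop}
\begin{pf}
Applying $\Phi^!$ to the triangle $\Phi M_1\to G\to P$ gives $\Phi^!P\cong M_2$. The supports are disjoint, so
$$
\Hom^\bullet(\Phi M_1,P)=\Hom^\bullet(M_1,M_2)=0 .
$$
Using this and then (1), the same triangle gives
$$
\Hom^\bullet(P,P)\cong\Hom^\bullet(G,P)\cong\Hom^\bullet(G,G)=k.
$$
Thus $P$ is exceptional.

By (1), the triple $(\Phi\cO,\Phi\cO(1),G)$ is an exceptional collection. The category $\cT$ that it generates contains $P$, so $\cT=\langle\cK,P\rangle$ with $\cK=\cT\cap P^\perp$.

The group $K_0(\cT)$ is free, and we write its elements as
$$
(r,d,v)=r[\Phi\cO]+d[\Phi\cO_p]+v[G].
$$
In $K_0(\PP^1)$ we have $[M_i]=n_i[\cO_p]$. By (1), (2) and adjunction,
\begin{equation}\label{form.T}
\chi\big((r,d,v),(r',d',v')\big)=rr'+rd'-dr'+(n_1+n_2)rv'+vv'.
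\end{equation}
Since $[P]=(0,-n_1,1)$, this gives $\chi\big([P],(r,d,v)\big)=n_1r+v$. Now $K_0(\cT)=K_0(\cK)\oplus\ZZ[P]$ and $\chi(P,P)=1$, so $K_0(\cK)$ is the kernel of $\chi([P],-)$. It therefore consists of the classes $(r,d,-n_1r)$. On these classes (\ref{form.T}) becomes
$$
\big(1-(n_1+n_2)n_1+n_1^2\big)rr'+rd'-dr'=(1-n_1n_2)rr'+rd'-dr'.
$$
Hence $\cK$ has type $n_1n_2$.
\end{pf}

\begin{cor}\label{cor.max}
In the situation of Proposition \ref{prop.glue}, suppose that $n_1n_2\ge3$ and that $\sD(X)$ has a full exceptional collection. Then $X$ has a maximal exceptional collection that is not full.
\end{cor}
\begin{pf}
The length of an exceptional collection is at most the rank of $K_0(X)$, which is finite. So $(\Phi\cO,\Phi\cO(1),G)$ can be enlarged to a maximal collection. If that collection is not full, we are done. If it is full, mutate its other members until these three are consecutive, and replace the three by $\cK$ and $P$. Lemma \ref{lem.max} then applies.
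\end{pf}

\section{Cohomology lemmas}

We now make the computations needed to verify the hypotheses of Proposition \ref{prop.glue}.

Let $\sigma:S\to\PP^1\times\PP^1$ be the blowup of distinct rational points $x_1,\dots,x_m$, where $m\ge2$, with exceptional curves $E_1,\dots,E_m$. Let
$$
\pi:S\to\PP^1
$$
be the composition of $\sigma$ with the first projection. We assume that the points $p_1=\pi(E_1)$ and $p_2=\pi(E_2)$ are distinct. Write $\cO(F)=\sigma^*\cO(1,0)=\pi^*\cO(1)$ and $\cO(H)=\sigma^*\cO(0,1)$.

The split del Pezzo surface of degree six is the case $m=2$, $x_1=(0,0)$, $x_2=(\infty,\infty)$. Over $\CC$, every del Pezzo surface of degree $d\le6$ has the above form with $m=8-d$.

\begin{lemma}\label{lem.coll}
For every line bundle $L$ on $S$, the following are full exceptional collections:
\begin{gather}
\cO_{E_1}(-1),\dots,\cO_{E_m}(-1),\ \cO(-H),\ \cO(F-H),\ \cO,\ \cO(F);\label{coll.1}\\
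L,\ L(F),\ L(H),\ L(F+H),\ L|_{E_1},\dots,L|_{E_m}.\label{coll.2}
\end{gather}
\end{lemma}
\begin{pf}
Let $\cA=\sigma^*\sD(\PP^1\times\PP^1)$. Orlov's blowup formula \cite{Or}, in its two usual forms, reads
$$
\sD(S)=\langle\cO_{E_1}(-1),\dots,\cO_{E_m}(-1),\cA\rangle=\langle\cA,\cO_{E_1},\dots,\cO_{E_m}\rangle.
$$
For each $j$, the bundles $\cO(0,j),\cO(1,j),\cO(0,j+1),\cO(1,j+1)$ form a full exceptional collection on $\PP^1\times\PP^1$. Taking $j=-1$ in the first form gives (\ref{coll.1}). Taking $j=0$ in the second form and tensoring with $L$ gives (\ref{coll.2}).
\end{pf}

For integers $a,b\ge1$ define
$$
L_{a,b}:=\cO_S(-H-aE_1-bE_2).
$$

\begin{lemma}\label{lem.push}
We have $\pi_*L_{a,b}\cong(T_1\oplus T_2)[-1]$, where $T_1$ and $T_2$ are sheaves supported at $p_1$ and $p_2$, of lengths $a(a+1)/2$ and $b(b+1)/2$.
\end{lemma}
\begin{pf}
Let $\fm_i$ be the ideal sheaf of $x_i$. The direct image of $\cO_S(-aE_1-bE_2)$ under $\sigma$ is $\fm_1^a\fm_2^b$, and the higher direct images vanish. By the projection formula there is an exact sequence
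$$
0\to\sigma_*L_{a,b}\to\cO(0,-1)\to\cO/\fm_1^a\oplus\cO/\fm_2^b\to0 .
$$
The derived direct image of $\cO(0,-1)$ under the first projection is zero. So we may take $T_1$ and $T_2$ to be the direct images of $\cO/\fm_1^a$ and $\cO/\fm_2^b$.
\end{pf}

The remaining two lemmas are standard, and are used only for the example that is not a product. In both, $Y$ is a smooth projective threefold. A sheaf on a divisor is also viewed as a sheaf on $Y$.

\begin{lemma}\label{lem.ruled}
Let $j:D\to Y$ be a smooth divisor, and let $q:D\to\PP^1$ be a $\PP^1$-bundle such that $\cO_Y(D)$ has degree $-1$ on the fibres. For every line bundle $V$ on $D$, the functor
$$
\sD(\PP^1)\to\sD(Y),\qquad N\mapsto j_*(V\otimes q^*N),
$$
is fully faithful. In particular, $j_*V$ is exceptional.
\end{lemma}
\begin{pf}
Put $W=V\otimes q^*N$ and $W'=V\otimes q^*N'$. There is a triangle
$$
W(-D)[1]\to j^*j_*W\to W.
$$
Since $q_*\cO_D(D)=0$, we have $\Hom^\bullet(W(-D),W')=0$. Therefore
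$$
\Hom^\bullet(j_*W,j_*W')\cong\Hom^\bullet(W,W')\cong\Hom^\bullet(N,N'),
$$
the last step because $q_*\cO_D=\cO$.
\end{pf}

\begin{lemma}\label{lem.transv}
Let $D$ and $D'$ be smooth divisors in $Y$ that meet transversally along a curve $\gamma$. If $V$ is a line bundle on $D$ and $W\in\sD(D')$, then
$$
\Hom^\bullet_Y(V,W)\cong H^\bullet\big(\gamma,\ V^{-1}|_\gamma\otimes W|_\gamma\otimes\cO_Y(D)|_\gamma\big)[-1].
$$
\end{lemma}
\begin{pf}
If $j:D\to Y$ is the inclusion, the right adjoint of $j_*$ is $j^*(-)\otimes\cO_D(D)[-1]$. By transversality, the restriction of $W$ to $D$ is the direct image of $W|_\gamma$.
\end{pf}

\section{The category $\cK$}

We treat the products first. The surface $S$ is the one fixed in Section 3.

\begin{thm}\label{thm.product}
Let $X=S\times\PP^1$. Then $X$ has a full exceptional collection of length $2m+8$. For all $a,b\ge1$ there is also a decomposition
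$$
\sD(X)=\langle A_1,\dots,A_{m+2},\ \cK_{a,b},\ P,\ B_1,\dots,B_{m+3}\rangle ,
$$
in which $A_i$, $P$ and $B_j$ are exceptional sheaves and $\cK_{a,b}$ has type $ab(a+1)(b+1)$. These $2m+6$ sheaves form a maximal exceptional collection. The categories $\cK_{1,b}$, $b\ge1$, are pairwise inequivalent.
\end{thm}
\begin{pf}
Let $\rho:X\to\PP^1$ be the projection to $S$ followed by $\pi$. Since $\rho_*\cO_X=\cO$, the functor $\Phi=\rho^*$ is fully faithful, and $\Phi^!=\rho_*$. Put
$$
G:=L_{a,b}\boxtimes\cO(1).
$$
This is a line bundle and $H^\bullet(X,\cO_X)=k$, so $G$ is exceptional.

We check the two hypotheses of Proposition \ref{prop.glue}. For $N\in\sD(\PP^1)$, the K\"unneth formula gives
$$
\Hom^\bullet(G,\rho^*N)=\Hom^\bullet_S(L_{a,b},\pi^*N)\otimes H^\bullet(\PP^1,\cO(-1))=0.
$$
By Lemma \ref{lem.push},
$$
\rho_*G=\pi_*L_{a,b}\otimes H^0(\PP^1,\cO(1))\cong T_1^{\oplus2}[-1]\oplus T_2^{\oplus2}[-1].
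$$
So the proposition applies with $n_1=-a(a+1)$ and $n_2=-b(b+1)$. It gives
\begin{equation}\label{replace}
\langle\cO_X,\ \cO(F)\boxtimes\cO,\ G\rangle=\langle\cK_{a,b},P\rangle,
\end{equation}
where $\cK_{a,b}$ has type $ab(a+1)(b+1)\ge4$. Because $\rho$ is flat, $P$ is a sheaf. It is an extension
$$
0\to G\to P\to\rho^*T_1^{\oplus2}\to0 .
$$

Now use the decomposition
$$
\sD(X)=\langle\sD(S)\boxtimes\cO,\ \sD(S)\boxtimes\cO(1)\rangle.
$$
Insert the collection (\ref{coll.1}) in the first component, and the collection (\ref{coll.2}) with $L=L_{a,b}$ in the second. The result is a full exceptional collection of $2m+8$ sheaves, of the form
$$
A_1,\dots,A_{m+2},\ \cO_X,\ \cO(F)\boxtimes\cO,\ G,\ B_1,\dots,B_{m+3}.
$$
Substituting (\ref{replace}) gives the stated decomposition. The last two assertions follow from Lemma \ref{lem.max} and Lemma \ref{lem.type}(2).
\end{pf}

The case $m=2$ is (\ref{main.res}), and $a=b=1$ gives type four.

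Next we consider a non-trivial bundle of sextic del Pezzo surfaces over $\PP^1$. Choose a basis $v_0,v_1,u$ of $\ZZ^3$, and put
$$
v_2=v_1-v_0,\quad v_3=-v_0,\quad v_4=-v_1,\quad v_5=v_0-v_1,\quad u'=v_0-u.
$$
Let $Y$ be the smooth projective toric threefold whose maximal cones are spanned by $v_i,v_{i+1},u$ and by $v_i,v_{i+1},u'$, with indices taken modulo $6$.

Let $D_i$ be the divisor corresponding to $v_i$. In each fibre of $Y\to\PP^1$, the $D_i$ cut out the hexagon of $(-1)$-curves. So each $D_i$ is a $\PP^1$-bundle over $\PP^1$ satisfying the hypothesis of Lemma \ref{lem.ruled}. Non-consecutive divisors are disjoint, and $D_i$ meets $D_{i+1}$ transversally along a section $\gamma_i\cong\PP^1$. The relation
$$
u+u'+(D_i\cdot\gamma_i)v_i+(D_{i+1}\cdot\gamma_i)v_{i+1}=0
$$
gives the following intersection numbers:
\begin{equation}\label{table}
\begin{array}{c|rrrrrr}
i&0&1&2&3&4&5\\ \hline
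D_i\cdot\gamma_i&-1&-1&0&1&1&0\\
D_{i+1}\cdot\gamma_i&0&1&1&0&-1&-1\\
-K_Y\cdot\gamma_i&1&2&3&3&2&1
\end{array}
\end{equation}
The other invariant curves lie in fibres and have anticanonical degree $1$. Hence $Y$ is Fano, and its Picard number is five. It is not the product of $\PP^1$ with the sextic del Pezzo surface, since the invariant curves on that product have degree $1$ or $2$.

\begin{prop}\label{prop.bundle}
The hypotheses of Proposition \ref{prop.glue} can be satisfied on $Y$ with $n_1n_2=36$.
\end{prop}
\begin{pf}
The self-intersection of $\gamma_i$ is $D_{i+1}\cdot\gamma_i$ on the surface $D_i$, and is $D_i\cdot\gamma_i$ on the surface $D_{i+1}$.

{\it The functor.} On $D_0$, the disjoint sections $\gamma_0$ and $\gamma_5$ have self-intersection $0$. So $D_0\cong\PP^1\times\PP^1$, and these curves are the fibres, over distinct points $p_1$ and $p_2$, of the second ruling $q:D_0\to\PP^1$. By (\ref{table}), $\cO_Y(D_0)$ has degree $-1$ on the fibres of $q$. Let $j:D_0\to Y$ be the inclusion. By Lemma \ref{lem.ruled}, the functor
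$$
\Phi N:=j_*\big(\cO_{D_0}(D_0)\otimes q^*N\big)
$$
is fully faithful. Its right adjoint is $\Phi^!=q_*j^*(-)[-1]$.

{\it A chain of exceptional sheaves.} For $i=1,2,4,5$, the disjoint curves $\gamma_{i-1}$ and $\gamma_i$ on $D_i$ have self-intersection $\pm1$. A line bundle on $D_i$ can therefore be given any prescribed pair of degrees on them. Choose line bundles $V_i$ on $D_i$, with $V_3=\cO_{D_3}$, whose degrees are as follows:
$$
\begin{array}{c|rrrrr}
i&1&2&3&4&5\\ \hline
\deg V_i|_{\gamma_{i-1}}&0&0&0&1&0\\
\deg V_i|_{\gamma_i}&-2&-2&0&0&0
\end{array}
$$
Each $V_i$ is exceptional on $Y$ by Lemma \ref{lem.ruled}. If $|i-l|\ge2$, then $V_i$ and $V_l$ have disjoint supports. For $1\le i\le4$, the two tables give
\begin{align*}
\deg\big(V_{i+1}^{-1}\otimes V_i\otimes\cO(D_{i+1})\big)|_{\gamma_i}&=-1,\ -1,\ -1,\ -1,\\
\deg\big(V_i^{-1}\otimes V_{i+1}\otimes\cO(D_i)\big)|_{\gamma_i}&=1,\ 2,\ 2,\ 1.
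\end{align*}
By Lemma \ref{lem.transv}, $(V_1,\dots,V_5)$ is an exceptional collection, and
$$
\chi(V_i,V_{i+1})=-2,\ -3,\ -3,\ -2\qquad(i=1,2,3,4).
$$

{\it The object $G$.} Let $G$ be the exceptional object obtained by mutating $V_5$ to the left through $V_1,\dots,V_4$. Then $[G]=\sum c_i[V_i]$ with $c_5=1$, and $\chi(V_i,G)=0$ for $i\le4$. These equations say that $c_i+\chi(V_i,V_{i+1})c_{i+1}=0$. Hence $c_1=36$.

{\it Hypothesis} (1). The sheaves $V_2,V_3,V_4$ are supported away from $D_0$. On $\gamma_0$, the bundles $V_1$ and $\cO(D_1)$ are trivial, $\cO(D_0)$ has degree $-1$, and $q^*N$ restricts to a sum of shifts of $\cO_{\gamma_0}$. So Lemma \ref{lem.transv} gives $\Hom^\bullet(V_1,\Phi N)=0$. The same argument on $\gamma_5$ gives $\Hom^\bullet(V_5,\Phi N)=0$. Since $G\in\langle V_1,\dots,V_5\rangle$, we get $\Hom^\bullet(G,\Phi N)=0$.

{\it Hypothesis} (2). We have $j^*V_1=\cO_{\gamma_0}$ and $j^*V_5=\cO_{\gamma_5}$, so
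$$
\Phi^!V_1=\cO_{p_1}[-1],\qquad\Phi^!V_5=\cO_{p_2}[-1],\qquad\Phi^!V_i=0\quad(i=2,3,4).
$$
Thus $\Phi^!G=M_1\oplus M_2$ with $M_i$ supported at $p_i$. The Euler characteristic of the stalk of $\Phi^!(-)$ at $p_i$ is additive on $\langle V_1,\dots,V_5\rangle$. Therefore $n_1=-c_1=-36$ and $n_2=-c_5=-1$.
\end{pf}

\begin{thm}\label{thm.main}
Let $X$ be a smooth complex Fano threefold. Suppose that $X$ has Picard number at least six, or that $X$ is toric of Picard number five. Then $X$ has a full exceptional collection, and
\begin{enumerate}
\item $\sD(X)$ has an admissible subcategory of some type $g\ge4$, and this subcategory contains no exceptional object;
\item $X$ has a maximal exceptional collection that is not full;
\item $\sD(X)$ does not have the Jordan--H\"older property.
\end{enumerate}
\end{thm}
\begin{pf}
By Mori and Mukai \cite{MM}, a Fano threefold of Picard number at least six is the product of $\PP^1$ and a del Pezzo surface of degree at most five. By Batyrev \cite{Ba}, there are exactly two smooth toric Fano threefolds of Picard number five. They are therefore $Y$ and the product of $\PP^1$ with the sextic del Pezzo surface.

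For the products, Theorem \ref{thm.product} gives a full exceptional collection and, with Lemma \ref{lem.type}(1), gives (1) and (2). The toric variety $Y$ has a full exceptional collection by \cite{Ka}. For $Y$, statement (1) follows from Propositions \ref{prop.bundle} and \ref{prop.glue} and Lemma \ref{lem.type}(1), and (2) follows from Corollary \ref{cor.max}. In every case (3) follows from (1) and ($*$).
\end{pf}

The Griffiths component of a threefold, in the sense of \cite{Ku2}, is meant to consist of those pieces of a semiorthogonal decomposition that do not embed in the derived category of a curve. It is empty for the decomposition given by a full exceptional collection. Our last result shows that it depends on the decomposition even for toric Fano threefolds.

\begin{cor}
Let $X$ be as in Theorem \ref{thm.main}. Then $\sD(X)$ has a semiorthogonal decomposition such that every refinement has a component that is not equivalent to an admissible subcategory of $\sD(C)$ for any smooth projective curve $C$.
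\end{cor}
\begin{pf}
Take a decomposition with a component of type $g\ge4$. By Lemma \ref{lem.type}(3), every refinement has a component $\cK$ of type $g$. Suppose $\cK$ is admissible in $\sD(C)$.

If $C$ has positive genus, then $\sD(C)$ has no non-trivial semiorthogonal decomposition \cite{Ok}, so $\cK=\sD(C)$. This is impossible, because $K_0(C)$ is not finitely generated. If $C=\PP^1$, then $K_0(\cK)$ is a direct summand of rank two in $K_0(\PP^1)$, so the two groups coincide. Then $K_0(\cK)$ contains a class $x$ with $\chi(x,x)=1$, which contradicts (\ref{form}).
\end{pf}

\begin{thebibliography}{KLP}

\bibitem[Ba]{Ba} V. V. Batyrev, Toric Fano threefolds, Math. USSR-Izv. 19 (1982), 13--25.

\bibitem[BBS]{BBS} C. B\"ohning, H.-C. Graf von Bothmer and P. Sosna, On the Jordan--H\"older property for geometric derived categories, Adv. Math. 256 (2014), 479--492.

\bibitem[Bo]{Bo} A. I. Bondal, Representations of associative algebras and coherent sheaves, Math. USSR-Izv. 34 (1990), 23--42.

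\bibitem[Ka]{Ka} Y. Kawamata, Derived categories of toric varieties, Michigan Math. J. 54 (2006), 517--535.

\bibitem[Kr]{Kr} J. Krah, A phantom on a rational surface, Invent. Math. 235 (2024), 1009--1018.

\bibitem[KO]{KO} S. A. Kuleshov and D. O. Orlov, Exceptional sheaves on del Pezzo surfaces, Russian Acad. Sci. Izv. Math. 44 (1995), 479--513.

\bibitem[Ku1]{Ku1} A. Kuznetsov, A simple counterexample to the Jordan--H\"older property for derived categories, arXiv:1304.0903.

\bibitem[Ku2]{Ku2} A. Kuznetsov, Derived categories view on rationality problems, in: Rationality problems in algebraic geometry, Lecture Notes in Math. 2172, Springer, 2016, 67--104.

\bibitem[KLP]{KLP} A. Kuznetsov, S. Liu and A. Perry, Inducing t-structures on semiorthogonal components, arXiv:2606.26193.

\bibitem[MM]{MM} S. Mori and S. Mukai, Classification of Fano 3-folds with $B_2\ge2$, Manuscripta Math. 36 (1981), 147--162; erratum, 110 (2003), 407.

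\bibitem[Ok]{Ok} S. Okawa, Semi-orthogonal decomposability of the derived category of a curve, Adv. Math. 228 (2011), 2869--2873.

\bibitem[Or]{Or} D. O. Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.

\bibitem[Pi]{Pi} D. Pirozhkov, Admissible subcategories of del Pezzo surfaces, Adv. Math. 424 (2023), 109046.

\bibitem[Rep]{Rep} P. Engel, J. Hotchkiss, K. Kemboi, L. Marquand, A. Perry and S. Schreieder, Open problems in algebraic geometry arising from AI-assisted exploration, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\end{thebibliography}

\end{document}
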